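\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{%
 \begingroup
 \renewcommand\thefootnote{}\footnote{#1}%
 \addtocounter{footnote}{-1}%
 \endgroup
}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nb}{\mathcal{N}}
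\newcommand{\poiss}{\mathbf{N}}
\newcommand{\cl}[1]{\mathrm{cl}_{#1}}
\newcommand{\indp}{\perp\!\!\!\perp}
\newcommand{\I}{\mathbb{I}}
\newcommand{\indic}[1]{\I_{\{#1\}}}
\newcommand{\Zh}{\widehat{Z}}

\title{A Splicing Proof that Interacting Jump Processes Preserve\\ Markov Random Fields on Path Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider particles placed at the vertices of a marked graph, each jumping in a countable state space at rates determined by the marks and past trajectories in its neighborhood. Ganguly and Ramanan showed that, on graphs of bounded degree and on Galton-Watson trees with finite mean offspring, the marked trajectories form a local or semi-global Markov random field of order $\alpha\geq 2$ whenever the marks do. Their proof rests on an infinite-dimensional Girsanov theorem. We give a short, self-contained proof that uses no stochastic calculus. The trajectories on a separating set are guessed by tossing a coin at each ring of their Poisson clocks. By uniqueness, the guess is correct exactly when the equations on each of the two sides can be solved, and conditional independence follows. The argument requires no regularity of the rates in time.
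\end{abstract}
\blfootnote{\emph{2020 Mathematics Subject Classification.} Primary: 60K35, 60J74; Secondary: 60G60, 60J80.}
\blfootnote{\emph{Key words and phrases.} Interacting particle systems; Markov random fields; conditional independence; graphical construction; percolation.}

\section{Introduction}
\label{intro}

In an interacting particle system (IPS), each vertex of a locally finite graph $G=(V,E)$ carries a particle whose jump rates depend on the particles next to it. The contact process, the voter model and Glauber dynamics are classical examples \cite{Lig85}. This article concerns the spatial conditional independence that such local dynamics create. Fix $\alpha\in\N$ and, for $A\subseteq V$, let $\Nb^\alpha_A$ be the set of vertices outside $A$ within distance $\alpha$ of $A$. A family $Z=(Z_v)_{v\in V}$ of random elements is a \emph{Markov random field of order $\alpha$} ($\alpha$-MRF) if
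\begin{equation}
\label{intro:MRF}
Z_A\indp Z_B\mid Z_S,\qquad\text{where } S=\Nb^\alpha_A \text{ and } B=V\setminus(A\cup S),
\end{equation}
for every finite $A$. It is a \emph{semi-global} one ($\alpha$-SGMRF) if \eqref{intro:MRF} holds for every $A$, finite or not, for which $S$ is finite. Ganguly and Ramanan \cite[Theorem 3.7]{GR} proved that when $\alpha\geq2$, each of these properties passes from the initial data of a possibly non-Markovian IPS to its trajectories. Their theorem underlies the local-field description of IPS on sparse random graphs (see \cite{CDR25}). Our purpose is to give an elementary proof of it.

The only earlier proof that we know of is the one in \cite{GR}. It compares the IPS with reference processes in which finitely many particles jump at constant rates. A duality with explosive point processes and a Poisson embedding lead to a Girsanov theorem on infinite graphs, and the resulting density is factorized. Well-posedness of the IPS and of all the reference processes is deduced from the companion paper \cite{GRHydro}. For diffusions, Lacker, Ramanan and Wu \cite{LRW21} had obtained the $2$-MRF property by combining Girsanov's theorem with finite-volume approximation; they treat discrete time in \cite{LRW25}. More recently, Boeken and Mooij \cite{BM26} established graphical Markov properties for the paths of finite systems of stochastic differential equations (SDEs). Their $d$-separation property, which is the one comparable to \eqref{intro:MRF}, is proved for a class of equations with additive Brownian noise.

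Our proof fixes the noise and views the IPS as the unique solution of a system of equations, one for each vertex. Because $S$ has thickness at least two, the equations fall into two groups, one involving only the paths in $A\cup S$ and the other only those in $B\cup S$. Solutions of the two groups that agree on $S$ can be spliced into a solution of the whole system. Hence a proposed value for the trajectories on $S$ is the true one if and only if each group, separately, has a solution with that value. We then propose a value at random, by keeping each ring of the Poisson clocks in $S$ with probability $1/2$. The two sides are conditionally independent given this guess. Both the indicator that the guess is correct and its conditional probability of being correct are products of one factor from each side, and \eqref{intro:MRF} follows from a three-line computation. The uniqueness that we need comes from a short percolation argument, which we include.

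Several of these ideas have precedents. Splicing is the rectangle property of communication complexity \cite[Chapter 1]{KN97}. For finitely many \emph{discrete} variables, the deduction of conditional independence from unique solvability goes back to Pearl and Dechter \cite{PD96}; see \cite{Neal00,FM17} for a necessary correction to their statement, and \cite[Section 5.3]{HDC21} for a two-block version close to the one used here. For continuous variables this deduction can fail \cite{Spi95}, and jump times are continuous. The random guess overcomes this obstacle by using the fact that a trajectory is discrete once its \emph{own} mark and clock are known. It is an elementary substitute for the reference processes of \cite{GR}, and our final computation is a form of the principle, used there too, that a product density preserves conditional independence \cite{PS85}. The percolation method is due to Harris \cite{Har72}, and was developed for Galton-Watson trees and degree-dependent rates in \cite{GRHydro}. As in \cite{GR,LRW21}, the infinite time horizon is reached by martingale convergence.

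Section \ref{nota} fixes notation, and Section \ref{mod} describes the model and states the theorem. In Section \ref{gen} we prove the theorem under a uniqueness assumption, which is verified in Section \ref{uniq}. Appendix \ref{pw}, which is not needed for the theorem, recovers the more abstract \cite[Proposition 4.3]{GR} under weaker hypotheses.

\section{Preliminaries and Notation}
\label{nota}

\noindent\textbf{Graph Notation:} All graphs are simple, undirected, countable and locally finite. The closure of $A\subseteq V$ is $\cl{A}:=A\cup\Nb^1_A$, and $\cl{v}:=\cl{\{v\}}$. A \emph{ray} is an infinite sequence of distinct vertices in which consecutive vertices are adjacent. We write $z_A:=(z_v)_{v\in A}$. A \emph{cylinder} in a product space indexed by vertices is a measurable set that depends on only finitely many coordinates.

\medskip
\noindent\textbf{Path Space Notation:} Given a state space $\X\subseteq\Z$, let $\D$ be the set of c\`adl\`ag paths from $\R_+$ to $\X$. It carries the $\sigma$-algebra generated by the evaluation maps, which is the Borel $\sigma$-algebra of the J1 topology. We write $x[t]$ and $x[t)$ for a path, or family of paths, $x$ restricted to $[0,t]$ and $[0,t)$.

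\medskip
\noindent\textbf{Conditional Independence:} By the $\pi$-$\lambda$ theorem, to prove $U_1\indp U_2\mid T$ it is enough to check the product rule on $\pi$-systems generating $\sigma(U_1)$ and $\sigma(U_2)$. We also use the following standard rule: if $T'$ is a measurable function of $(T,U_1)$, or of $(T,U_2)$, then
\begin{equation}
\label{nota:union}
U_1\indp U_2\mid T\quad\Longrightarrow\quad U_1\indp U_2\mid (T,T').
\end{equation}
Indeed, in the first case $\PP(F\mid T,T',U_1)=\PP(F\mid T,U_1)=\PP(F\mid T)$ for $F\in\sigma(U_2)$, and this is $\sigma(T,T')$-measurable. The second case is symmetric.

\section{Model Description and Main Result}
\label{mod}

\subsection{Model and Assumptions}

We use the model of \cite[Section 3.1]{GR}. Fix a state space $\X\subseteq\Z$, a finite set $\J\subseteq\Z\setminus\{0\}$ of jump sizes, a Polish space $\K$ of marks, a Borel map $\xi:\K\to\X$, and Borel rate functions $r^v_j:\R_+\times(\K\times\D)^V\to\R_+$ for $v\in V$ and $j\in\J$.

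\begin{assumption}
\label{mod:rates}
There is a function $C:\N\times\R_+\to\R_+$, non-decreasing in both arguments, such that for all $v\in V$, $j\in\J$ and $s>0$:
\begin{enumerate}
\item (locality) $r^v_j(s,\vartheta,x)$ depends on $(\vartheta,x)$ only through $(\vartheta_{\cl v},x_{\cl v})$;
\item (predictability) $r^v_j(s,\vartheta,x)$ depends on $x$ only through $x[s)$;
\item (boundedness) $r^v_j(s,\cdot,\cdot)\leq C(|\cl v|,s)$.
\end{enumerate}
\end{assumption}

The initial data is a random element $\kappa$ of $\K^V$. The noise is a family $\poiss=(\poiss_v)_{v\in V}$ of independent Poisson processes on $\R_+^2\times\J$, whose intensity is the product of Lebesgue measure and counting measure.

\begin{definition}
\label{mod:sol}
A \emph{solution space} is a filtered probability space $(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions on which $\kappa$ is $\F_0$-measurable, $\poiss$ is adapted, and for each $t\geq 0$ the part of $\poiss$ after time $t$ is independent of $\F_t$. A \emph{solution} is an adapted process $X$ with paths in $\D^V$ such that, almost surely,
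\begin{equation}
\label{mod:SDE}
X_v(t)=\xi(\kappa_v)+\int_{(0,t]\times\R_+\times\J} j\,\indic{u\leq r^v_j(s,\kappa,X)}\,\poiss_v(ds,du,dj),\qquad v\in V,\ t\geq0.
\end{equation}
\end{definition}

Outside Appendix \ref{pw}, the filtration is used only through the fact that $\kappa$ and $\poiss$ are independent.

\subsection{Main Result}

\begin{theorem}[Ganguly and Ramanan]
\label{main}
Let Assumption \ref{mod:rates} hold, and let $G$ be a graph of bounded degree, or almost any realization of a Galton-Watson tree with finite mean offspring. Let $X$ be a solution of \eqref{mod:SDE}, let $\alpha\geq2$ be an integer and let $t\in(0,\infty]$. If $\kappa$ is an $\alpha$-MRF, then so is $(\kappa,X[t))$. If $\kappa$ is an $\alpha$-SGMRF, then so is $(\kappa,X[t))$.
\end{theorem}

Since $G$ is locally finite, the set $S$ in \eqref{intro:MRF} is finite in both cases. The theorem is therefore immediate from Lemma \ref{gen:lem} and Proposition \ref{gen:prop} below.

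\begin{remark}
Assumption \ref{mod:rates} consists of Assumptions 3.1 and 3.4 of \cite{GR}, without the requirement that the rates be c\`agl\`ad in time. The exceptional null set of trees will depend only on the offspring distribution, and not on the rates, the bound $C$ or the initial data. The theorem is false for $\alpha=1$ \cite[Example 3.8]{GR}.
\end{remark}

\section{A More General Result and its Proof}
\label{gen}

\subsection{Statement under a Uniqueness Assumption}

From now on we take $\X=\Z$. This loses nothing: we can extend the rates to $\Z$-valued paths by first composing each path with a fixed map $\Z\to\X$ that is the identity on $\X$, and Assumption \ref{mod:rates} is preserved.

A \emph{ring} of $v$ is an atom $(s,u,j)$ of $\poiss_v$ with $u\leq C(|\cl v|,s)$. Only rings contribute to \eqref{mod:SDE}. After discarding a null set, the rings of each $v$ occur at distinct positive times, finitely many in each bounded interval. List them in order of time as $(s^v_k,u^v_k,j^v_k)$, $k=1,2,\dots$.

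Fix $t\in(0,\infty)$, and let $M_v$ be the number of rings of $v$ before time $t$, which is a Poisson random variable. For $b\in\{0,1\}^\N$, let $\pi_v(b)\in\D$ be the path that uses the rings selected by $b$:
\begin{equation}
\label{gen:cand}
\pi_v(b)(s):=\xi(\kappa_v)+\sum_{k\leq M_v}b_k\,j^v_k\,\indic{s^v_k\leq s},\qquad s\geq0.
\end{equation}
We call these paths the \emph{candidates} at $v$. As $0\notin\J$, distinct choices of $(b_1,\dots,b_{M_v})$ give distinct candidates. For $x\in\D^V$, let $\Phi_v(x)$ be the candidate with $b_k=\indic{u^v_k\leq r^v_{j^v_k}(s^v_k,\kappa,x)}$ for $k\leq M_v$. By locality, $\Phi_v(x)$ is a measurable function of $(\poiss_v,\kappa_{\cl v},x_{\cl v})$. The \emph{equation at $v$} is
\begin{equation}
\label{gen:eq}
x_v=\Phi_v(x).
\end{equation}
Given a solution $X$ of \eqref{mod:SDE}, let $X^t$ equal $X$ on $[0,t)$ and $X(t-)$ on $[t,\infty)$. By predictability, $X^t$ almost surely satisfies \eqref{gen:eq} at every vertex. Our assumption is that no other family of paths does.

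\begin{assumption}
\label{gen:uniq}
For each $t\in(0,\infty)$, almost surely at most one $x\in\D^V$ satisfies \eqref{gen:eq} at every $v\in V$.
\end{assumption}

\begin{lemma}
\label{gen:lem}
The graphs and rates of Theorem \ref{main} satisfy Assumption \ref{gen:uniq}.
\end{lemma}

The lemma is proved in Section \ref{uniq}. The rest of this section is devoted to the following result.

\begin{proposition}
\label{gen:prop}
Let $G$ be any locally finite graph, let Assumptions \ref{mod:rates} and \ref{gen:uniq} hold, and let $X$ be a solution of \eqref{mod:SDE}. Let $A,B,S$ partition $V$, where $S=\Nb^\alpha_A$ is finite and $\alpha\geq2$. If $\kappa_A\indp\kappa_B\mid\kappa_S$, then
\begin{equation}
\label{gen:CI}
(\kappa_A,X_A[t))\indp(\kappa_B,X_B[t))\mid(\kappa_S,X_S[t)),\qquad t\in(0,\infty].
\end{equation}
\end{proposition}

We keep $t<\infty$ fixed until the last paragraph of the proof, and write $Z_v:=(\kappa_v,X^t_v)$, which generates the same $\sigma$-algebra as $(\kappa_v,X_v[t))$. Section \ref{gen:guess} introduces a guess for $Z_S$, Section \ref{gen:splice} factorizes the event that the guess is correct, and Section \ref{gen:pf} concludes.

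\subsection{A Random Guess and its Conditional Independence Property}
\label{gen:guess}

Divide the vertices into two sides by setting
\[
A_1:=A,\qquad A_2:=B,\qquad V_1:=\cl A,\qquad V_2:=V\setminus\cl A,\qquad S_i:=S\cap V_i.
\]
If $v\in V_1$, then every vertex of $\cl v$ is within distance $2\leq\alpha$ of $A$. If $v\in V_2$, then $\cl v$ does not meet $A$. Thus, for $i=1,2$,
\begin{equation}
\label{gen:geom}
V_i=A_i\cup S_i\qquad\text{and}\qquad \cl v\subseteq A_i\cup S\quad\text{for all }v\in V_i.
\end{equation}
Enlarging the probability space, let $\beta_v\in\{0,1\}^\N$, $v\in S$, be independent sequences of fair coin tosses, independent of $(\kappa,\poiss,X)$. Define
\[
Y:=(\pi_v(\beta_v))_{v\in S},\qquad \Zh:=(\kappa_S,Y),\qquad U_i:=(\kappa_{A_i},\poiss_{V_i},\beta_{S_i}),\qquad w_i:=\prod_{v\in S_i}2^{M_v}.
\]
Here $\Zh$ is the guess for $Z_S$, and $U_i$ is the randomness belonging to side $i$. The weight $w_i$ is a function of $U_i$, and it is integrable because $S$ is finite. Since $X^t_v$ is one of the $2^{M_v}$ candidates at $v$,
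\begin{equation}
\label{gen:hit}
\PP\big(Y=X^t_S\mid\kappa,\poiss,X\big)=\frac1{w_1w_2}\quad\text{a.s.}
\end{equation}

\begin{lemma}
\label{gen:guessCI}
$U_1\indp U_2\mid\Zh$.
\end{lemma}
\begin{proof}
The random elements $\kappa$, $(\poiss_{V_1},\beta_{S_1})$ and $(\poiss_{V_2},\beta_{S_2})$ are independent, and $\kappa_A\indp\kappa_B\mid\kappa_S$. Checking on product events gives $U_1\indp U_2\mid\kappa_S$. Since $Y_{S_i}$ is a function of $(\kappa_S,U_i)$, rule \eqref{nota:union} lets us add first $Y_{S_1}$ and then $Y_{S_2}$ to the conditioning.
\end{proof}

\subsection{Splicing Solutions}
\label{gen:splice}

For $i=1,2$ and a cylinder $H\subseteq(\K\times\D)^{A_i}$, let $F_i(H)$ be the event that there exists $x\in\D^{A_i\cup S}$ with
\begin{equation}
\label{gen:side}
x_S=Y,\qquad(\kappa_{A_i},x_{A_i})\in H,\qquad x_v=\Phi_v(x)\ \text{ for all }v\in V_i.
\end{equation}
By \eqref{gen:geom}, these equations involve no marks or paths outside $A_i\cup S$.

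\begin{lemma}
\label{gen:rect}
For all cylinders $H_1$ and $H_2$, we have $F_i(H_i)\in\sigma(\Zh,U_i)$ for $i=1,2$, and, up to a null set,
\begin{equation}
\label{gen:recteq}
\{Y=X^t_S,\ Z_A\in H_1,\ Z_B\in H_2\}=F_1(H_1)\cap F_2(H_2).
\end{equation}
\end{lemma}
\begin{proof}
Almost surely, $X^t$ is the unique solution of the full system \eqref{gen:eq}. If the event on the left of \eqref{gen:recteq} occurs, then $x=X^t_{A_i\cup S}$ satisfies \eqref{gen:side} with $H=H_i$, for $i=1,2$. Conversely, suppose that $x^1$ and $x^2$ satisfy \eqref{gen:side} for $H_1$ and $H_2$, respectively. They agree on $S$, so they are the restrictions of a single $x\in\D^V$. This $x$ satisfies \eqref{gen:eq} on $V_1\cup V_2=V$. Hence $x=X^t$, and the event on the left occurs.

For measurability, note that any $x$ satisfying \eqref{gen:side} has the form $x_S=Y$ and $x_v=\pi_v(b_v)$, $v\in A_i$, for some $b$ in the compact space $\{0,1\}^{A_i\times\N}$. For a fixed outcome, \eqref{gen:side} is thus a countable list of conditions on $b$, each involving finitely many bits. By compactness, they can all be met if and only if every finite sublist is met by some $b$ with finitely many nonzero bits. There are countably many such sublists and countably many such $b$, and for fixed $b$ each condition defines an event in $\sigma(\Zh,U_i)$.
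\end{proof}

\subsection{Proof of Proposition \ref{gen:prop}}
\label{gen:pf}

\begin{proof}[Proof of Proposition \ref{gen:prop}]
For each cylinder $H\subseteq(\K\times\D)^{A_i}$, choose a measurable function $g_i^H$ with values in $[0,\infty)$ such that
\[
g_i^H(\Zh)=\EE\big[w_i\,\I_{F_i(H)}\mid\Zh\big]\quad\text{a.s.}
\]
Let $f\geq0$ be measurable. Applying in turn \eqref{gen:hit}, Lemma \ref{gen:rect} and Lemma \ref{gen:guessCI}, we obtain
\begin{equation}
\label{gen:key}
\begin{aligned}
\EE\big[\indic{Z_A\in H_1,\,Z_B\in H_2}\,f(Z_S)\big]
&=\EE\big[w_1w_2\,\indic{Y=X^t_S,\,Z_A\in H_1,\,Z_B\in H_2}\,f(Z_S)\big]\\
&=\EE\big[w_1\I_{F_1(H_1)}\cdot w_2\I_{F_2(H_2)}\cdot f(\Zh)\big]\\
&=\EE\big[(g_1^{H_1}g_2^{H_2}f)(\Zh)\big].
\end{aligned}
\end{equation}

It remains to normalize. Write $g_i$ for $g_i^H$ when $H$ is the whole space. Set $q_i^H:=g_i^H/g_i$ where $g_i>0$, and $q_i^H:=1$ elsewhere. Since $F_i(H)$ increases with $H$, we have $g_i^H(\Zh)\leq g_i(\Zh)$, and so $g_i^H(\Zh)=(g_iq_i^H)(\Zh)$, almost surely. Now use \eqref{gen:key} again, with the whole spaces as cylinders and with $q_1^{H_1}q_2^{H_2}f$ in place of $f$. It shows that the last line of \eqref{gen:key} equals $\EE[(q_1^{H_1}q_2^{H_2}f)(Z_S)]$. As $f$ is arbitrary,
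\[
\PP(Z_A\in H_1,\ Z_B\in H_2\mid Z_S)=q_1^{H_1}(Z_S)\,q_2^{H_2}(Z_S)\quad\text{a.s.}
\]
When $H$ is the whole space, $q_i^H\equiv1$. The two factors are therefore $\PP(Z_A\in H_1\mid Z_S)$ and $\PP(Z_B\in H_2\mid Z_S)$. Cylinders form a generating $\pi$-system, so \eqref{gen:CI} holds for every finite $t$.

Finally, let $s<\infty$ and $\Gamma_i\in\sigma(\kappa_{A_i},X_{A_i}[s))$, $i=1,2$. For every integer $n\geq s$, we have shown that
\[
\PP\big(\Gamma_1\cap\Gamma_2\mid\kappa_S,X_S[n)\big)=\PP\big(\Gamma_1\mid\kappa_S,X_S[n)\big)\,\PP\big(\Gamma_2\mid\kappa_S,X_S[n)\big).
\]
As $n\to\infty$, martingale convergence gives the same identity conditionally on $(\kappa_S,X_S)$. As $s$ varies, the events $\Gamma_i$ form a $\pi$-system generating $\sigma(\kappa_{A_i},X_{A_i})$. This proves \eqref{gen:CI} for $t=\infty$.
\end{proof}

\section{Verification of the Uniqueness Assumption}
\label{uniq}

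A disagreement between two solutions can be traced backward in time along a ray, and a first moment bound rules such rays out. For $\varepsilon\in(0,1)$, let $p_\varepsilon(k):=\varepsilon$ if $k\leq1/\varepsilon$, and $p_\varepsilon(k):=1$ otherwise. In \emph{$\varepsilon$-percolation}, each vertex $v$ is declared open with probability $p_\varepsilon(|\cl v|)$, independently of the others.

\begin{proof}[Proof of Lemma \ref{gen:lem}]
\textbf{Step 1: Find $\varepsilon$ such that $\varepsilon$-percolation almost surely has no open ray.}
If $\Delta:=\sup_v|\cl v|<\infty$, take $\varepsilon=1/(2\Delta)$. A given vertex then starts an open self-avoiding path of length $n$ with probability at most $(\Delta\varepsilon)^n=2^{-n}$, which tends to zero.

For a Galton-Watson tree, let $D$ have the offspring distribution. Since $\EE[D]<\infty$, dominated convergence gives an $\varepsilon$ with
\[
\theta:=\EE\big[D\,p_\varepsilon(D+2)\big]<1.
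\]
Fix $\ell\geq1$, and count the lines of descent $v_0,\dots,v_n$ for which $v_0$ is in generation $\ell$ and $v_0,\dots,v_{n-1}$ are open. A non-root vertex $v$ with $d$ children has $|\cl v|=d+2$, so the expected count, over both the tree and the percolation, is $(\EE[D])^\ell\theta^n$. This tends to zero as $n\to\infty$. Every ray in a rooted tree is eventually a line of descent, so almost surely there is no open ray. By Fubini's theorem, the same is true for almost every fixed tree.

\medskip
\noindent\textbf{Step 2: Trace a disagreement backward in time.}
Fix $t<\infty$, and choose $\delta>0$ with $\delta\,|\J|\,C(\lfloor1/\varepsilon\rfloor,t)\leq\varepsilon$. For an integer $m\geq0$, call $v$ \emph{$m$-active} if it has a ring at a time in $[m\delta,(m+1)\delta)\cap[0,t)$. For each $m$, the vertices are $m$-active independently, with probabilities at most $p_\varepsilon(|\cl v|)$. By Step 1, almost surely there is no $m$ for which some ray consists of $m$-active vertices.

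On this event, suppose that $x\neq y$ both satisfy \eqref{gen:eq} at every vertex. Let $\tau_v:=\inf\{s:x_v(s)\neq y_v(s)\}$, with $\inf\emptyset=\infty$. If $\tau_v<\infty$, then $\tau_v<t$ is the time of a ring $(\tau_v,u,j)$ of $v$ that is used by exactly one of $\Phi_v(x)$ and $\Phi_v(y)$. Hence $r^v_j(\tau_v,\kappa,x)\neq r^v_j(\tau_v,\kappa,y)$. By locality and predictability, $x_{\cl v}[\tau_v)\neq y_{\cl v}[\tau_v)$, so some neighbor $v'$ of $v$ has $\tau_{v'}<\tau_v$. Iterating gives a ray $v_0,v_1,\dots$ with $t>\tau_{v_0}>\tau_{v_1}>\cdots$. The nonnegative integers $\lfloor\tau_{v_n}/\delta\rfloor$ are non-increasing, so they eventually equal some $m$. A tail of the ray then consists of $m$-active vertices, which is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix

\section{Extension to Pathwise Unique Equations}
\label{pw}

In \cite[Proposition 4.3]{GR}, the condition on the graph is replaced by the hypothesis that \eqref{mod:SDE} is strongly well-posed, and remains so whenever the rates at finitely many vertices are set equal to one. That hypothesis concerns adapted solutions only, whereas Assumption \ref{gen:uniq} concerns all families of paths. We show here that this result also follows from Proposition \ref{gen:prop}, and that the modified equations can be left out of the hypothesis. As in \cite[Section 4.2]{GR}, we take $\X=\Z$.

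\begin{proposition}
\label{pw:prop}
Proposition \ref{gen:prop} remains true if Assumption \ref{gen:uniq} is replaced by pathwise uniqueness: on every solution space for the initial data $\kappa$, any two solutions of \eqref{mod:SDE} agree almost surely.
\end{proposition}

We use two general facts.
\begin{enumerate}[(a)]
\item \emph{Stable compactness} \cite{JM81}, \cite[Chapter 3]{HL15}. Let $b^n$, $n\in\N$, be random elements of a compact metric space $\Sigma$, defined on $(\Omega,\F,\PP)$. Then there are a subsequence and a probability measure $\overline\PP$ on $\Omega\times\Sigma$ with first marginal $\PP$ such that, along the subsequence, $\EE[h(\cdot,b^n)]\to\int h\,d\overline\PP$ for every bounded measurable $h$ that is continuous in its second argument.
\item \emph{Closure in total variation} \cite{Lau24}. If $T^n_1\indp T^n_2\mid T^n_3$ for all $n$, and the law of $(T^n_1,T^n_2,T^n_3)$ converges in total variation to that of $(T_1,T_2,T_3)$, then $T_1\indp T_2\mid T_3$.
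\end{enumerate}

\begin{proof}[Proof of Proposition \ref{pw:prop}]
Take finite sets $W_n\uparrow V$, and for each $n$ set the rates outside $W_n$ to zero. Almost surely, the resulting equations are solved, and solved uniquely, by going through the rings of $W_n$ in order of time. Thus they satisfy Assumption \ref{gen:uniq} and have an adapted solution $X^{(n)}$, to which Proposition \ref{gen:prop} applies. We claim that
\begin{equation}
\label{pw:conv}
\PP\big(X^{(n)}_v[s]\neq X_v[s]\big)\to0,\qquad v\in V,\ s<\infty.
\end{equation}
Given the claim, (b) yields \eqref{gen:CI} for finite $t$ with $A$ and $B$ replaced by arbitrary finite subsets of them, and hence for $A$ and $B$ themselves. The case $t=\infty$ follows as in Section \ref{gen:pf}.

To prove the claim, let $\Sigma:=\{0,1\}^{V\times\N}$, and let $b^n\in\Sigma$ record which rings $X^{(n)}$ uses; bits that correspond to no ring are zero. Given any subsequence, extract a further subsequence and a measure $\overline\PP$ as in (a). Define $\overline X$ on $\Omega\times\Sigma$ by letting $\overline X_v(\omega,b)$ start at $\xi(\kappa_v)$ and use the rings selected by $b_v$, as in \eqref{gen:cand} but with no time horizon. Then $X^{(n)}=\overline X(\cdot,b^n)$. For finite $W\subseteq V$ and $s<\infty$, every bounded measurable function of $(\omega,\overline X_W[s])$ is an admissible $h$ in (a), because for fixed $\omega$ it depends on finitely many bits.

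First let $h$ be the indicator that $\overline X$ satisfies \eqref{mod:SDE} at $v$ up to time $s$. As $v\in W_n$ for large $n$, we find that $\overline X$ satisfies \eqref{mod:SDE} $\overline\PP$-almost surely. Next, let $\zeta$, $\phi$ and $\psi$ be bounded and measurable, where $\zeta$ is $\F_s$-measurable and $\psi$ is a function of the part of $\poiss$ after time $s$. Since $X^{(n)}$ is adapted,
\[
\EE\big[\zeta\,\phi(X^{(n)}_W[s])\,\psi\big]=\EE\big[\zeta\,\phi(X^{(n)}_W[s])\big]\,\EE[\psi].
\]
In the limit, the part of $\poiss$ after time $s$ is $\overline\PP$-independent of $\F_s\vee\sigma(\overline X[s])$. Applying this at times $s'\downarrow s$ gives the same property for the usual augmentation of this filtration. Hence $X$ and $\overline X$ are solutions on a common solution space, and so $\overline X=X$ almost surely. Taking $h=\indic{\overline X_v[s]\neq X_v[s]}$ now gives \eqref{pw:conv} along the extracted subsequence. The original subsequence was arbitrary, so the claim follows.
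\end{proof}

\end{document}
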